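\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\id}{\mathbf 1}
\begin{document}

\title{EXACT SELF-CONSISTENT SOLUTIONS FOR NONLINEAR GRAVITATIONAL
BACKGROUND RADIATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which flat Friedmann metrics are the mean of a homogeneous and
isotropic ensemble of exact vacuum solutions in synchronous gauge.
Wavelengths and amplitudes are unrestricted, and no term of the field
equations is dropped. An expansion law $a=t^p$ can be maintained for
arbitrarily many e-folds if and only if $p\le(1+\sqrt3)/2$. This range
contains the Tolman universe, the dust universe and accelerating universes.
The de~Sitter scale factor occurs exactly for $1.35$ e-folds, but never for
$6.14$. Every smooth scale factor occurs for a short time. The ensembles
constructed are bounded and self-averaging, and their spectra carry no
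weight at zero wave number.
\end{abstract}

The effect of short gravitational waves on their background is well
understood, but little is known exactly when the waves are long or strong.
The averaging scheme of Brill and Hartle \cite{bh} was made precise in the
high-frequency limit by Burnett \cite{bu}. There the effective stress-energy
tensor is traceless \cite{gw}, so a Friedmann background has the equation of
state $w=1/3$. Exact vacuum solutions with high-frequency limits have been
constructed in many settings \cite{gw2,hl,to}. Long waves have mostly been
treated to second order in the amplitude \cite{abm,bt}. Dautcourt
\cite{d1,d2} used ensemble averages for this purpose. Besides the Tolman
universe he obtained a self-consistent de~Sitter solution. Both required
spectra with distributional terms at zero wave number, and he left open
whether these are caused by the approximation. Marochnik \cite{ma} found a
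de~Sitter solution of a related second-order system, but only by passing to
imaginary time. Beyond perturbation theory, the Raychaudhuri equation is known
to exclude local acceleration \cite{hs} and to limit the growth of the averaged
volume \cite{ra}. These results do not determine the mean metric, which is the
background used in \cite{d1}. In this note we treat the mean metric with the
full field equations.

Consider random smooth solutions of $R_{\mu\nu}=0$ on $I\times\mathbb R^3$,
where $I$ is a compact interval of proper time, such that
\begin{equation}
ds^2=-dt^2+g_{ik}\,dx^idx^k,\qquad
g_{ik}=a(t)^2\delta_{ik}+h_{ik},\qquad \langle h_{ik}\rangle=0 .
\label{mean}
\end{equation}
If the probability law is invariant under translations and rotations, we call
the ensemble a \emph{realization} of $a$. The conditions $h_{ii}=h_{ik,k}=0$
of the linearized theory are not imposed on the samples. A realization is
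\emph{regular} if it has three further properties: $g_{ik}$ and its inverse
are bounded by a non-random constant; the coordinate average of $g_{ik}$ over
large balls tends to $a^2\delta_{ik}$ in almost every sample; and the wave
numbers of modulus at most $k$ contribute $O(k)$ to the variance of $h_{ik}$
as $k\to0$. With $p_*=(1+\sqrt3)/2$ we shall prove the following.

\begin{itemize}\itshape
\item[(A)] For $0<p\le p_*$ the scale factor $t^p$ has a regular realization
on $[1,T]$ for every $T>1$. For $p>p_*$ it has no realization once $T$ is
large.
\item[(B)] The scale factor $e^{Ht}$, $H>0$, has a regular realization if
$H|I|<\sqrt2\arctan\sqrt2=1.351\ldots$, and no realization if
$H|I|>2\sqrt{3\pi}=6.139\ldots$
\item[(C)] Every smooth positive function has a regular realization on some
interval around any given time.
\end{itemize}

\noindent
The threshold in (A) corresponds to $w=(2\sqrt3-5)/3\approx-0.51$. Shifts of
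$t$ and constant rescalings of $t$ or $a$ preserve realizability, and will be
used freely.

We begin with the negative statements. The idea of controlling Jacobi fields
by integrating the traced Riccati equation against a cutoff comes from
Riemannian geometry, where it goes back to Calabi (see \cite{cn}). Here we need
the constants. Fix a sample, a comoving point and a constant vector $v$. Put
$\ell^2=g_{ik}v^iv^k$ and $\kappa=\dot\ell/\ell$. Then $\kappa$ is a diagonal
component of $K_{ik}=\dot g_{ik}/2$ in an orthonormal frame. If the trace of
$K_{ik}$ is written as $\kappa+\psi$, the Raychaudhuri equation gives
\[
\dot\kappa+\dot\psi=-K_{ik}K^{ik}\le-\kappa^2-\tfrac12\psi^2 .
\]
Multiply by $f^2$, where $f(t)$ is Lipschitz and vanishes at the ends of $I$,
and integrate by parts. Since $2f\dot f\psi-\frac12f^2\psi^2\le2\dot f^2$, we
obtain $\int_I(f\kappa-\dot f)^2dt\le3\int_I\dot f^2dt$. If $f>0$ on
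$[t_1,t_2]$, the Schwarz inequality yields
\begin{equation}
\ln\frac{\ell(t_2)}{\ell(t_1)}\le\ln\frac{f(t_2)}{f(t_1)}
+\Big(3\int_I\dot f^2dt\int_{t_1}^{t_2}\frac{dt}{f^2}\Big)^{1/2}.
\label{har}
\end{equation}
This has the form $\ell(t_2)^2\le C\ell(t_1)^2$ with a non-random $C$.
Averaging shows that (\ref{har}) also holds with $a$ in place of $\ell$.

For $I=[0,1]$, $f=\sin\pi t$, $t_1=1/4$ and $t_2=3/4$, the right side is
$\sqrt{3\pi}$. This is the bound in (B). Next let $I\supset[0,2t_2]$. Take
$f=\sqrt t$ on $[t_1,t_2]$, continued linearly to zero at $0$ and at $2t_2$,
and by zero beyond. With $N=\ln(t_2/t_1)$ the two integrals are $2+N/4$ and
$N$. Hence
\begin{equation}
a(t_2)/a(t_1)\le e^{2\sqrt3}\,(t_2/t_1)^{p_*}. \label{pow}
\end{equation}
For $a=t^p$ on $[1,T]$ with $T>3$, a shift of time turns this into
$((T+1)/4)^p\le e^{2\sqrt3}((T-1)/2)^{p_*}$, which bounds $T$ if $p>p_*$.

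We turn to the construction, with $I=[1,T]$. Its material is the polarized
Gowdy metric \cite{go}
\begin{equation}
ds^2=e^{2\nu}(-d\tau^2+d\theta^2)+\tau\,(e^{P}dx^2+b^2e^{-P}dy^2),
\label{gow}
\end{equation}
where $0<b\le1$ is a constant and $P,\nu$ depend on $\tau>0$ and $\theta$. The
vacuum equations are
\begin{equation}
P_{\tau\tau}+\frac{P_\tau}{\tau}=P_{\theta\theta},\qquad
\nu_\tau\pm\nu_\theta=\frac\tau4(P_\tau\pm P_\theta)^2-\frac1{4\tau}.
\label{vac}
\end{equation}
The first is the integrability condition for the others. The solutions
$P=\alpha\ln\tau$ are Kasner metrics. For $\alpha=-1$, $\nu=0$, $\theta=z$ and
$\tau=t+t_0$ with $t_0\ge0$, one has flat space-time with the spatial metric
\[
g^0=dx^2+b^2(t+t_0)^2dy^2+dz^2 .
\]
A \emph{slab} is a smooth synchronous vacuum metric, defined for $t$ in a
neighbourhood of $I$ and $z$ in a compact interval, which has period $1$ in $x$
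and $y$ and equals $g^0$ near both faces. Its \emph{content} is the matrix
function $M_{ik}(t)=\int g_{ik}\,d^3x$, integrated over one period. Slabs can
be stacked in the $z$-direction. The result is again an exact solution, and
the contents add. A \emph{slab length} is a function
$\ell(t)=(g_{ik}(t,\mathbf x_0)v^iv^k)^{1/2}$ for some slab, point
$\mathbf x_0$ and vector $v$. The constant $1$ is an example. We write
$\|\cdot\|$ for the norm of $C^{40}(I)$, with the operator norm on matrices.
The first step reduces the problem to single geodesics.

\medskip\noindent
\emph{(I) Given $T$ and $t_0$, there are $b,r_1>0$ with the following
property. If
\begin{equation}
\lambda a^2=1+\ell_1^2+\dots+\ell_m^2+R,\qquad\|R\|<r_1, \label{crit}
\end{equation}
with a constant $\lambda>0$ and $m\ge0$ slab lengths $\ell_n$, then $a$ has a
regular realization.}
\medskip

To prove this we first approximate the required mean by relabelling comoving
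points. The remaining error is then cancelled exactly by random wave packets.

Let $u$ be smooth with compact support in the open unit cube, and let
$1+v\cdot\nabla u>0$. Then $\Phi(\mathbf x)=\mathbf x+v\,u(\mathbf x)$ is
monotone on lines parallel to $v$, so it is a diffeomorphism of the cube. Since
$\int\nabla u\,d^3x=0$, every constant symmetric matrix $G$ satisfies
\[
\int D\Phi^TG\,D\Phi\,d^3x=G+G(v,v)\,Q,\qquad
Q=\int\nabla u\otimes\nabla u\,d^3x .
\]
Apply a scaled copy of $\Phi$ in a cube of side $\delta$ at the point
$\mathbf x_0$ of a slab, once in each period. The content changes by
\begin{equation}
\delta^3(\ell^2Q+E),\qquad
\|E\|\le C\delta\,(1+\operatorname{tr}Q)\sup_{\rm cube}\|\nabla g\| ,
\label{dis}
\end{equation}
where $C$ depends only on $v$.

Large matrices $Q$ are produced by rapid oscillation, as in Nash's
corrugations \cite{na}. Let $e$ be a unit vector, with its sign chosen so that
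$e\cdot v\ge0$. Take $u=N^{-1}\eta(\mathbf x)S(Ne\cdot\mathbf x)$, where
$0\le\eta\le1$ is a bump function and $S$ is periodic with $S'>-1/(2|v|)$. This
$u$ is admissible for large $N$, and $Q$ tends to
$\overline{S'^2}\int\eta^2d^3x\;e\otimes e$. The one-sided bound on $S'$ leaves
its mean square arbitrary. So every positive multiple of $e\otimes e$ is a
limit of admissible $Q$. Now fix $\delta$ small in (\ref{dis}), and then take
$Q$ close to $n\delta^{-3}e\otimes e$ with $n$ large. The new content divided
by $n$ is as close to $\ell^2e\otimes e$ as we wish. By stacking we conclude
that if $G$ is a finite sum of squared slab lengths times constant positive
semidefinite matrices, and $\varepsilon>0$, then
\begin{equation}
\text{for every large $n$ some slab has }\|M/n-G\|<\varepsilon .
\label{app}
\end{equation}

Next we need wave packets. For each integer $j\ge1$ and phase $\vartheta$
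there is a solution $\phi$ of the wave equation in (\ref{vac}) on
$\frac12\le\tau-t_0\le T+1$, even in $\theta$ and supported in a fixed bounded
range of $\theta$, such that
\begin{equation}
\phi(t+t_0,0)=j^{-2}\cos(\pi jt/T+\vartheta),\qquad
|\phi|_{C^n}\le C_nj^{\,n-2}\quad(n\ge1). \label{pac}
\end{equation}
To obtain it, extend the coefficient $1/\tau$ from this strip to a smooth
function of compact support. Solve the equation in the $\theta$-direction, with
the stated values and $\phi_\theta=0$ on $\theta=0$. Then cut off the Cauchy
data on $\tau=1+t_0$ evenly outside $|\theta|\le T+1$, and solve in the
$\tau$-direction. The values on $\theta=0$ are unchanged. In one space
dimension, integration along characteristics propagates $C^n$ norms without
loss, which gives the bounds. Here and below, constants do not depend on $j$,
$\vartheta$ or $b$.

Put $P=-\ln\tau+s\phi$. Since $\nu$ is even, it can be taken to vanish on both
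sides of the packet. Write the geodesics normal to $\tau=1+t_0$ as
$(\tau,\theta)=(t+t_0,z)+\Delta/j$. By (\ref{vac}) and (\ref{pac}) their
equations have the form
\[
\ddot\Delta=sW(s,jt,jz,\Delta,\dot\Delta),\qquad
\Delta(1)=0,\qquad\dot\Delta(1)=sW_0(s,jz),
\]
where $W$, $W_0$ and all their derivatives are bounded for
$|s|,|\Delta|,|\dot\Delta|\le\frac12$. Take $|s|\le s_0$ with $s_0$ small.
Gronwall's inequality on $I$ bounds all derivatives of $\Delta$ and
$\dot\Delta$ with respect to $s$ and $jz$. It also shows that $\Delta$,
$\dot\Delta$ and $\partial\Delta/\partial(jz)$ are $O(s)$, so there are no
focal points. Derivatives with respect to $jt$ are bounded by differentiating
the equation. In Gaussian coordinates we thus obtain a slab $g^s$ of fixed
thickness, whose components have bounded derivatives in $(s,jt,jz)$. Taylor's
formula in $s$, together with $g^s_{xx}=e^{s\phi}$, gives in the norm
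$\|\cdot\|$
\begin{equation}
\begin{gathered}
\nabla g^s=O(|s|j^{41}),\qquad g^s+g^{-s}-2g^0=O(s^2j^{40}),\\
g^s_{xx}|_{z=0}=1+sj^{-2}\cos(\pi jt/T+\vartheta)+O(s^2j^{40}).
\end{gathered}\label{tay}
\end{equation}

Choose six admissible functions $u_l$ for $v=\partial_x$ whose matrices $Q_l$
form a basis of the symmetric matrices. A \emph{corrector} with labels
$(l,j,\vartheta)$ is built as follows. Stack $g^s$, $g^{-s}$ and six unit cubes
of $g^0$. Divide the cubes into subcubes of side $\delta$, with $1/\delta$ an
integer, and relabel every subcube of the $l'$-th cube with $u_{l'}$. Finally,
remove one of the relabellings from the $l$-th cube and apply it at the central
plane of $g^s$ instead. All correctors have the same thickness $L$. The error
in (\ref{dis}) vanishes for $g^0$, so by (\ref{tay}) the content is
\[
F+\delta^3sj^{-2}\cos(\pi jt/T+\vartheta)\,Q_l
+O(\delta^4|s|j^{41}+s^2j^{40}),\qquad F=Lg^0+\sum_{l'}Q_{l'} .
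\]
Set $\delta=1/(Dj^5)$ and $s=rD^3j^{-21}$, with an integer $D$ and
$0<r\le s_0/D^3$. Then
\begin{equation}
M=F+rj^{-38}\cos(\pi jt/T+\vartheta)\,Q_l+E,\qquad
\|E\|\le Cr\,(D^{-1}+rD^6). \label{cor}
\end{equation}

Any symmetric matrix function $G\in C^{40}(I)$ has a $2T$-periodic extension
with zero mean and comparable norm. Its Fourier amplitudes are
$O(\|G\|j^{-40})$, and therefore
\[
G=\sum_{l,j}c_{lj}\,j^{-38}\cos(\pi jt/T+\vartheta_{lj})\,Q_l,\qquad
c_{lj}\ge0,\qquad\sum c_{lj}\le C_0\|G\| .
\]
Fix $D$ large and then $r$ small, so that $\|E\|\le r/(2C_0)$ in (\ref{cor}).
With the weights $c_{lj}/r$, the differences $M-F$ sum to $G$ up to a remainder
of norm at most $\|G\|/2$. Apply the same step to the remainder, and continue.
This gives countably many correctors and weights $\pi_n\ge0$ with
\begin{equation}
G=\sum_n\pi_n(M_n-F),\qquad\sum_n\pi_n\le2C_0\|G\|/r , \label{mix}
\end{equation}
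the series converging absolutely and uniformly. Put $r_0=r/(4C_0)$. For
$\|G\|\le2r_0$ the weights sum to at most one. We give the remaining
probability to a corrector with $s=0$, whose content is $F$. The mean content
of this random corrector is then exactly $F+G$. The only time-dependent part
of $F$ is $Lb^2(t+t_0)^2dy^2$, and we choose $b$ so that its norm is below
$r_0$. If $F_1$ is the constant part of $F$, every matrix function within $r_0$
of $F_1$ is thus the mean content of a random corrector.

Choose a constant $c$ with $c\id\ge F_1$, and put $r_1=r_0/(2c)$. From
(\ref{crit}),
\[
c\lambda a^2\id=\Big[c\sum_n\ell_n^2\,\id+(c\id-F_1)\Big]+F_1+cR\,\id .
\]
By (\ref{app}) there are an integer $n$ and a slab of content $M$ such that
$M/n$ is within $r_0/2$ of the bracket. Then $c\lambda a^2\id-M/n$ is within
$r_0$ of $F_1$, so it is the mean content of a random corrector. Form a cell
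from this slab and $n$ independent copies of the corrector. Its mean content is
$nc\lambda a^2\id$. Fill space with independent cells. Apply a uniform random
translation over one period in each direction, and then a uniform random
rotation. After a constant rescaling of the coordinates, this is a realization
of $a$.

The realization is regular. The metric and its inverse are bounded, because
the packets are uniformly bounded and the correctors use only six fixed maps
$\Phi$. Spatial averages converge by the law of large numbers. Before the
translation and rotation, $h_{ik}$ is a periodic field of zero average plus
bounded, independent, centred contributions of the cells. The spectrum of the
first part lies on a lattice with the origin removed. That of the second lies
on a lattice of lines parallel to the $k_z$-axis, with bounded density along
the axis. A small ball of radius $k$ therefore carries the variance $O(k)$.
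This proves (I).

Statement (C) follows at once. Take $T=2$, $t_0=0$ and $m=0$. For any time
$t_1$, the function $a(t_1+\varepsilon(t-\frac32))^2/a(t_1)^2$ tends to $1$ in
$C^{40}$ as $\varepsilon\to0$. For long intervals we need slab lengths
generated by strong waves, and these waves must produce no caustic anywhere in
the slab during $I$.

\medskip\noindent
\emph{(II) The following positive smooth functions on $I$ are slab lengths for
every $b$ and every sufficiently large $t_0$: the powers $(t-t_1)^p$ with
$t_1<1$ and $0<p\le1$; and every $\ell$ with $\dot\ell(1)>0$ for which there is
a function $\rho$ satisfying
\begin{equation}
\frac{\ddot\ell}{\ell}+2\frac{\ddot\rho}{\rho}=0,\qquad\rho,\dot\rho>0,\qquad
B:=\frac{\ddot\ell}{\ell}\,\frac{\rho^2}{\dot\rho^2}>1,\qquad\dot B>0 .
\label{adm}
\end{equation}}

We first find a solution (\ref{gow}) in which the given function occurs along
the geodesic $\theta=0$. The separation $Z$ of neighbouring timelike geodesics
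in the $(\tau,\theta)$-plane obeys
\begin{equation}
\ddot Z=\mathcal RZ,\qquad
\mathcal R=e^{-2\nu}(\nu_{\tau\tau}-\nu_{\theta\theta})
=\tfrac14e^{-2\nu}(\tau^{-2}+P_\theta^2-P_\tau^2). \label{jac}
\end{equation}
For the powers take $P=\alpha\ln\tau$ with $-1<\alpha\le1$. Then
$\mathcal R\ge0$. The length of $\partial_x$ is a power of proper time with
exponent $2(1+\alpha)/(3+\alpha^2)$, and this covers $(0,1]$.

In the case (\ref{adm}) put $\tau=\rho^2$ and $\beta(\tau)=\sqrt{B-1}$. Extend
$\beta$ to a smooth, odd, nondecreasing function on $\mathbb R$. Poisson's
formula gives a solution of the wave equation,
\begin{equation}
P=\frac1\pi\int_{-\pi/2}^{\pi/2}U(\theta+\tau\sin\varphi)\,d\varphi,\qquad
U(\theta)=\int_0^{\pi/2}\beta(\theta\sin\varphi)\,d\varphi . \label{poi}
\end{equation}
It is odd in $\theta$, so $\nu$ is even. It also satisfies
$\tau P_\theta(\tau,0)=\beta(\tau)$. This is Abel's inversion formula: for odd
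powers $\beta$ it follows from Wallis' integrals, and in general by
approximation in $C^1$. We alter $U$ for $|\theta|>\rho(T)^2$ so that it stays
odd and nondecreasing and becomes constant at both ends. This does not affect
the part of $\theta=0$ that we use, and $P$ is now constant on either side
where $|\theta|-\tau$ is large. Since $P_\theta\pm P_\tau$ is the average of
$(1\pm\sin\varphi)U'$, it is nonnegative. Again $\mathcal R\ge0$ everywhere.

On $\theta=0$, equation (\ref{vac}) gives $\nu_\tau=(\beta^2-1)/(4\tau)$. By
(\ref{adm}) this is also the $\tau$-derivative of
$\ln(dt/d\tau)=-\ln(2\rho\dot\rho)$. With a suitable additive constant in
$\nu$, the proper time on $\theta=0$ is therefore $t$. There (\ref{jac})
becomes $\mathcal R=(1+\beta^2)\dot\rho^2/\rho^2=\ddot\ell/\ell$.

In both cases the initial surface is chosen as an even curve $\tau(\theta)$
through the point $t=1$ of the central geodesic. With
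$d\tau/d\theta=\tanh\chi$, its extrinsic curvature along the curve is
\[
k_z=e^{-\nu}\cosh\chi\,\Big(\frac{d\chi}{d\theta}
+\nu_\tau+\nu_\theta\tanh\chi\Big).
\]
We require $d\chi/d\theta=1/(3\tau)$. Then $k_z>0$, because
$\nu_\tau\pm\nu_\theta\ge-1/(4\tau)$. In the case (\ref{adm}) we interpolate
$d\chi/d\theta$ in a small neighbourhood of $\theta=0$ to the value that gives
$k_z(0)=\dot\ell(1)/\ell(1)$. This keeps $k_z>0$ and makes $Z$ proportional to
$\ell$ on the central geodesic. As $\mathcal R\ge0$ and $k_z>0$, the normal
geodesics have no future focal points. They are also future complete. Indeed,
along a timelike geodesic with velocity $V=d\theta/d\tau$,
\[
\frac d{d\tau}\ln\frac{dt}{d\tau}=(1+V^2)\nu_\tau+2V\nu_\theta
\ge-\frac1{2\tau}.
\]
The synchronous metric based on this surface is thus regular for all $t\ge1$.

It remains to join its ends to $g^0$. Write the initial metric as
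$X^2dx^2+Y^2dy^2+dz^2$, denote $\partial_z$ by a prime, and put
\[
\begin{gathered}
A_\pm=(\partial_t\pm\partial_z)\ln(XY),\qquad
\sigma_\pm=(\partial_t\pm\partial_z)\ln(X/Y),\\
\mu=k_z+\tfrac18(A_++A_-).
\end{gathered}
\]
The sum and difference of the Hamiltonian and momentum constraints are
\begin{equation}
A_\pm'=\big(\pm\mu-\tfrac38(A_+-A_-)\big)A_\pm\mp\tfrac14\sigma_\pm^2 .
\label{con}
\end{equation}
Here $\mu$ and $\sigma_\pm$ may be prescribed freely, and $X,Y$ are recovered
by quadrature.

Consider the end $\theta\to+\infty$. On it $\cosh\chi\propto\tau^{1/3}$, so
$d(\theta-\tau)/d\tau=\coth\chi-1$ is of order $\tau^{-2/3}$ and
$\theta-\tau\to\infty$. The end therefore lies in a Kasner region, with
$\alpha=0$ in the case (\ref{adm}). Its local length scale
\[
\Lambda=\tau e^\nu/\cosh\chi\ \propto\ \tau^{(5+3\alpha^2)/12}
\]
tends to infinity, and
\[
\Lambda A_\pm=1\pm\tanh\chi,\quad\sigma_\pm=\alpha A_\pm,\quad
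\Lambda\mu=\tfrac13+\tfrac14\alpha^2,\quad\Lambda(\ln\tau)'=\tanh\chi .
\]
Choose a cut point far out, take the value of $\Lambda$ there as unit of
length, and normalize $X=Y=1$ there. As the cut point recedes, the data
converge with all derivatives on a fixed neighbourhood of it. In the limit
$A_+>0$ and $A_-=\sigma_-=0$.

Beyond the cut we change the free functions in three steps. First, on a short
fixed interval, we cut off $\mu$ and $\sigma_\pm$ to zero and add a fixed bump
function to $\sigma_-$. Then $A_+$ stays positive, and by (\ref{con}) $A_-$
becomes positive, also for the limiting data. Second, with $\sigma_\pm=0$ and
$A_\pm=Ae^{\pm\omega}$, the constraints read
\[
\omega'=\mu,\qquad(1/A)'=\tfrac34\sinh\omega .
\]
A multiple of a fixed, sufficiently narrow bump in $\mu$ brings $\omega$ to
zero while $1/A$ stays positive. Third, we let $\sigma_+=\sigma_-$ pass from
$0$ to $-A$, with $\mu=\sigma_+^2/(4A)$. This keeps $A_\pm=A$, $X$ and $Y$
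constant. At the end $\dot X=k_z=0$ and $\dot Y/Y=A$. Up to constant factors in
$x$ and $y$, these are the data of $g^0$, with $1+t_0=\Lambda/A$ in the
original units. This number depends continuously on the cut point and tends to
infinity, so it takes every large value.

We now use the local Cauchy theorem \cite{ri}. Vacuum data with uniformly
positive metric and uniformly bounded derivatives have a development in
Gaussian coordinates for a uniform time, and this development is locally
determined by the data. Our modified data satisfy such bounds in the unit
$\Lambda$, uniformly in the cut point. Their development therefore lasts for a
fixed multiple of $\Lambda$, which exceeds $T$ for a distant cut. During $I$
it agrees with the explicit solution on an interval before the cut, and with
the flat solution beyond the third step. The other end is treated in the same
way. The constants $X,Y$ at the two ends may differ, so we append the mirror
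image of the solution in a plane of one flat end. Both ends are then equal, and
a rescaling of $x$ and $y$ turns them into $g^0$. This proves (II).

The existence statements in (A) and (B) can now be read off. The conditions
(\ref{adm}) and $\dot\ell(1)>0$ persist under small changes of $\ell$ in $C^3$,
with $\rho$ determined from the same initial values. If $a$ satisfies them, so
does $\ell=(a^2/\varepsilon-1)^{1/2}$ for small $\varepsilon$. Then
$a^2/\varepsilon=1+\ell^2$, and (I) and (II) give a regular realization of $a$.

For the de~Sitter law take $H=1$, and
\[
a=e^t,\qquad\rho=\cos\frac{t_*-t}{\sqrt2},\qquad
B=2\cot^2\frac{t_*-t}{\sqrt2}.
\]
Conditions (\ref{adm}) hold for $0<t_*-t<\sqrt2\arctan\sqrt2$, which completes
the proof of (B).

For $a=t^p$ with $1<p\le p_*$, the equation $2q(1-q)=p(p-1)$ has a root
$0<q\le\frac12$. Take $\rho=t^q-\varepsilon t^{1-q}$, or
$\rho=\sqrt t\,(1-\varepsilon\ln t)$ if $q=\frac12$. For small $\varepsilon$
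the function $t\dot\rho/\rho$ lies in $(0,q)$ on $I$ and has a negative
derivative. Hence $B=2q(1-q)(t\dot\rho/\rho)^{-2}$ exceeds $2$, and
$\dot B>0$, as required.

Finally let $0<p\le1$. By (II) we can fix $t_0$ so that both $t^p$ and
$\sqrt{2t-1}$ are slab lengths, and we take $b,r_1$ from (I). In the slab for
$t^p$, bend the initial surface slightly near one point of the central plane,
in each period. Keep the point and its normal fixed, and change only the
$xx$-component of the extrinsic curvature there. By continuity the new Gaussian
coordinates are regular on $I$, so we again have a slab. Along the unchanged
geodesic, the length of $\partial_x$ still solves
$\ddot\ell=p(p-1)\ell/t^2$, now with any initial value of $\dot\ell/\ell$ near
$p$. Thus $t^p-\varepsilon t^{1-p}$ is a slab length for all small
$\varepsilon$. The identity
\[
\varepsilon^{-1}t^{2p}=1+\varepsilon^{-1}(t^p-\varepsilon t^{1-p})^2+(2t-1)
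-\varepsilon t^{2-2p}
\]
has the form (\ref{crit}) for small $\varepsilon$. This completes the proof of
(A).

On finite intervals, then, the exact theory has self-consistent Tolman and
de~Sitter backgrounds without distributional terms at zero wave number. An
indefinitely long de~Sitter phase is impossible for every probability law,
whatever its infrared behaviour. These are statements about the mean metric,
that is, about the mean square length of comoving line elements. The mean
depends on the comoving labels. The construction uses this freedom, while the
bounds (\ref{har}) and (\ref{pow}) hold for every labelling. The acceleration
for $p>1$ should therefore not be read as dark energy (compare the warnings in
\cite{iw}). In each sample $(\det g)^{1/6}$ is concave in $t$, so a long
accelerated phase needs large $h_{ik}$ and lies outside the regime of
\cite{gw}. Two questions remain open. The maximal duration of a de~Sitter phase
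has only been located between $1.35$ and $6.14$ e-folds. The ensembles in (A)
depend on $T$, and we do not know whether a single bounded ensemble can sustain
an exponent $p>1$ for all time.

\end{document}
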